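# Sign of the superconducting gap and the $B_{1g}$ Raman phonon in the cuprates: Exact bounds for arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $B_{1g}$ Raman continuum and the Fano lineshape of the $B_{1g}$ phonon are shown to obey inequalities whenever the gap has a fixed sign. Nonmagnetic disorder of any strength, range and spatial correlation is treated exactly. If the Raman vertex is at most $\kappa$ times the gap, the third inverse moment of the continuum cannot exceed $\kappa^2/4$ times the compressibility. The constant is optimal, and for the gap $\Delta_0|\cos2\varphi|$ the bound is only $3/2$ of the clean value. The bound extends to finite temperature, to inelastic phonon scattering, and to the unsubtracted Fano spectrum. A second inequality limits the Raman intensity by the specific heat and the entropy. A third shows that, on average over the chemical potential, disorder cannot lower the exponent of the $\omega^3$ law. A $d_{x^2-y^2}$ gap of the same modulus violates the moment bound by a factor diverging as $1/T$, both in an exactly solvable potential and in the $T$-matrix theory of impurities.

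## I. INTRODUCTION

Whether the gap changes sign is one of the first questions asked about any superconductor. For the cuprates it was settled by Josephson interferometry [1], but a bulk probe that needs no junctions remains desirable. Raman scattering selects regions of the Fermi surface through the light polarizations [2], yet in a clean crystal the pair-breaking spectrum contains only $|\Delta_{\bf k}|$. The same limitation is met in current work on the nickelates [3].

Devereaux, Virosztek and Zawadowski [4] derived the coupling of the $B_{1g}$ oxygen vibration to the O(2)–O(3) charge transfer. With it they reproduced the Fano lineshape in YBa$_2$Cu$_3$O$_7$ for a $d_{x^2-y^2}$ gap. They stressed that a strongly anisotropic $s$-wave gap would fit equally well, and that sharp features on small parts of the Fermi surface could not be excluded.

The established way around this difficulty is disorder, which opens a gap in an anisotropic $s$-wave state and fills in the nodes of a $d$-wave state [5]. The idea was applied to Raman scattering by Devereaux [6] and by Devereaux and Kampf [7], and later to the pnictides [8]. For $\Delta_0\cos2\varphi$ the $B_{1g}$ continuum acquires a term linear in frequency [6,7,9], while for $\Delta_0|\cos2\varphi|$ it acquires a threshold. These calculations compare model gaps and model potentials within the self-consistent $T$-matrix approximation. They do not exclude that another gap of fixed sign, with clustered or extended defects or with localized states, could imitate the $d$-wave spectrum.

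The exact results known to us do not settle this. Raman sum rules [10] do not involve the sign of the gap. Anderson's theorem and its extensions [11] require disorder that commutes with the pairing, or else protect only the minimum of the gap, which here is zero.

Here we derive bounds that hold for whole classes of gaps of fixed sign and for every nonmagnetic potential. A spectrum that violates them excludes all these states at once, without a fit. The method is adapted from the correlation inequalities of quantum chromodynamics [12]. These have been used for attractive nonrelativistic fermions [13] and converted into bounds on low-energy constants [14]. The step taken here is to use the gap matrix itself as the positive weight. The Raman vertex is then dominated by the time derivative of the particle number.

Section II gives the model and the basic inequality, and Sec. III the resulting bounds on the continuum. The phonon is added in Sec. IV. Section V shows how a $d$-wave state violates the bounds, and Sec. VI collects the conclusions and their limits.

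## II. MECHANISM

### A. The model

We take a finite lattice with the pairing Hamiltonian

$$
H=\psi^\dagger{\cal H}\psi ,\qquad {\cal H}=h\,\sigma_3+\Delta\,\sigma_1,\qquad \psi_i=(c_{i\uparrow},c^\dagger_{i\downarrow})^T, \tag{1}
$$

where $\sigma_j$ are Nambu matrices. The real symmetric matrix $h$ is arbitrary. It contains the bands, the chemical potential $\mu$, and one realization of the disorder. The pair potential $\Delta$ is also real and symmetric. We set $\hbar=k_B=1$ and $\beta=1/T$, and quote extensive quantities per unit cell. No constant below depends on the size of the lattice.

As in Ref. [4], light and the $B_{1g}$ phonon both couple to

$$
\rho=\psi^\dagger\gamma\sigma_3\psi , \tag{2}
$$

with $\gamma$ real and symmetric. On a cylindrical Fermi surface $\gamma_{\bf k}=\sqrt2\cos2\varphi$. Our hypothesis is the matrix inequality

$$
-\kappa\Delta\le\gamma\le\kappa\Delta . \tag{3}
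$$

For a uniform pair potential it means $\Delta_{\bf k}\ge|\gamma_{\bf k}|/\kappa$. Every strictly positive gap satisfies it for some $\kappa$. So does $\Delta_0|\cos2\varphi|$, whose clean spectrum is identical to the $d$-wave one, with $\kappa=\sqrt2/\Delta_0$.

Uniformity is not required. Equation (3) survives the removal of any set of sites. It also survives the modulation $\Delta\to\Delta^{1/2}z\Delta^{1/2}$ by site factors $z_i\ge z_{\min}>0$, with $\kappa\to\kappa/z_{\min}$. Gaps with flatter nodes or other zeros are treated in Secs. III B and III C.

For a Hermitian operator $O$ let $F_O(\tau)=\langle O(\tau)O\rangle-\langle O\rangle^2$, so that

$$
F_O(\tau)=\int_0^\infty\frac{d\omega}{\pi}\,\chi_O''(\omega)\,\frac{\cosh[\omega(\beta/2-\tau)]}{\sinh(\beta\omega/2)} . \tag{4}
$$

Any quasielastic line of zero width is counted in $\chi''_O/\omega$, and $\chi_O(0)$ is the isothermal susceptibility. At a Matsubara frequency $\nu=2\pi T,4\pi T,\dots$ we define

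$$
M_O(\nu)=\frac2\pi\int_0^\infty\frac{\chi_O''(\omega)\,d\omega}{\omega(\omega^2+\nu^2)}
=\frac{\chi_O(0)-\chi_O(i\nu)}{\nu^2}
=\int_0^\beta d\tau\,\frac{1-\cos\nu\tau}{\nu^2}\,F_O(\tau). \tag{5}
$$

For $\nu\to0$ this is the third inverse moment of the spectrum.

### B. Correlation inequality

The propagator $w=e^{-\tau{\cal H}}/(1+e^{-\beta{\cal H}})$ is real, symmetric and positive. Since $\sigma_2{\cal H}\sigma_2=-{\cal H}$, the propagator at $\beta-\tau$ is $\sigma_2w\sigma_2$. For $O=\psi^\dagger o\psi$, Wick's theorem therefore gives $F_O={\rm Tr}[\sigma_2o\,w\,o\sigma_2\,w]$. We apply this to $\rho$ and to $P=\psi^\dagger\Delta\sigma_2\psi$:

$$
F_\rho={\rm Tr}[\gamma\sigma_1w\,\gamma\sigma_1w],\qquad F_P={\rm Tr}[\Delta w\Delta w]. \tag{6}
$$

Let $A$ be a real symmetric matrix with $-A\le\gamma\le A$. Then $A_\pm=A\pm\gamma\sigma_1\ge0$, and for every real Nambu matrix $G$

$$
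{\rm Tr}[AGAG^T]-{\rm Tr}[\gamma\sigma_1G\gamma\sigma_1G^T]=\frac12\sum_\pm{\rm Tr}[A_\pm\,GA_\mp G^T]\ge0, \tag{7}
$$

because each term is the trace of a product of two nonnegative matrices. The choice $A=\kappa\Delta$, $G=w$ yields

$$
F_\rho(\tau)\le\kappa^2F_P(\tau),\qquad 0<\tau<\beta . \tag{8}
$$

The right side is controlled by the particle number $N=\psi^\dagger\sigma_3\psi+{\rm const}$. The disorder commutes with $N$, so that

$$
[H,N]=-2iP,\qquad \chi_P''(\omega)=\tfrac14\omega^2\chi_N''(\omega). \tag{9}
$$

Here $\chi_N$ is the unscreened response of Eq. (1), used only as an auxiliary quantity. Equation (9) holds for any gap. The sign of the gap enters through $A_\pm\ge0$.

## III. GAP OF FIXED SIGN

### A. Moment bound

Equations (5) and (9) give $M_P(\nu)=\chi_N(i\nu)/4\le K/4$, where $K=\chi_N(0)=\partial\langle N\rangle/\partial\mu$ is the compressibility at fixed $\Delta$. The weight $1-\cos\nu\tau$ is nonnegative, so Eq. (8) implies our central result:

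$$
\boxed{\;M_\rho(\nu)=\frac2\pi\int_0^\infty\frac{\chi_\rho''(\omega)\,d\omega}{\omega(\omega^2+\nu^2)}\le\frac{\kappa^2K}{4}\;} \tag{10}
$$

It holds for each realization of the disorder and at every temperature. The integrand is nonnegative, so a violation found in a finite frequency window is already conclusive.

The constant cannot be lowered for general $h$. Take $h=0$, $\Delta>0$, and $\gamma$ commuting with $\Delta$ with $|\gamma|=\kappa\Delta$. Then Eq. (8) is an equality, and $\chi_N(2\pi iT)\to K$ as $T\to0$.

The bound is also nearly saturated in a metal. In a clean band $\xi_{\bf k}$, with $E^2=\xi^2+\Delta^2$, pair breaking contributes

$$
M_\rho^{\rm pb}(\nu)=\sum_{\bf k}\frac{\gamma_{\bf k}^2\Delta_{\bf k}^2\tanh(E_{\bf k}/2T)}{E_{\bf k}^3(4E_{\bf k}^2+\nu^2)}
\;\xrightarrow{\;T,\nu\to0\;}\;\frac{N_F}{6}\Big\langle\frac{\gamma^2}{\Delta^2}\Big\rangle . \tag{11}
$$

Here $N_F$ is the density of states for both spins, and the brackets denote a Fermi surface average. In the usual wide-band limit a static field only shifts $\xi_{\bf k}$, so $K=N_F$ and $\chi_\rho(0)=N_F\langle\gamma^2\rangle=N_F$.

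For $\Delta_0|\cos2\varphi|$ the clean moment is thus $\kappa^2N_F/6$, two thirds of the bound. In the same limit the unknown scale of the intensity cancels from

$$
\frac{M_\rho(\nu)}{\chi_\rho(0)}\le\frac1{2\Delta_0^2}, \tag{12}
$$

to be compared with the clean value $1/(3\Delta_0^2)$.

### B. Calorimetric bound

The next bound involves only frequencies of order $T$. We weaken the hypothesis to

$$
-(\kappa\Delta+b)\le\gamma\le\kappa\Delta+b,\qquad \kappa,b\ge0 . \tag{13}
$$

Let $E_n$ be the eigenvalues of ${\cal H}$ and $f_n$ their Fermi factors. The quasiparticle entropy and the specific heat at fixed $\Delta$ are

$$
S=\sum_ns_n,\qquad C=\sum_n(E_n/T)^2f_n(1-f_n),
$$

with $s_n=-f_n\ln f_n-(1-f_n)\ln(1-f_n)$. We show that

$$
\left[\int_0^\infty\frac{d\omega}{\pi}\frac{\chi_\rho''(\omega)}{\sinh(\omega/2T)}\right]^{1/2}\le\kappa T\sqrt{C+S}+b\sqrt{2S/5}. \tag{14}
$$

The integral is $F_\rho(\beta/2)$. At $\tau=\beta/2$ the eigenvalues of $w$ are $w_n=[2\cosh(E_n/2T)]^{-1}$, so $w_n^2=f_n(1-f_n)$. We use Eq. (7) with $A=\kappa\Delta+b$, and then the triangle inequality for the Hilbert–Schmidt norm of $w^{1/2}Aw^{1/2}$. This gives

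$$
F_\rho^{1/2}\le\kappa F_P^{1/2}+b\,({\rm Tr}\,w^2)^{1/2}.
$$

From $-\ln f\ge(1-f)+(1-f)^2/2$ we have $s_n\ge\frac52w_n^2$, which bounds the last term.

For $F_P$ we use $\{{\cal H},\sigma_1\}=2\Delta$, that is,

$$
\Delta_{nm}=\tfrac12(E_n+E_m)(\sigma_1)_{nm}. \tag{15}
$$

Order a pair of states so that $x=|E_n|/T\le y=|E_m|/T$, and put $u=(y-x)/2$. Then $w_m\le w_n/\cosh u$ and $\cosh u\ge1+u^2/2+u^4/24\ge\frac45u^2$. Hence

$$
w_nw_m\frac{(x+y)^2}{4}=w_nw_m(xy+u^2)\le\frac{x^2w_n^2+y^2w_m^2}{2}+\frac54w_n^2 ,
$$

and the last term is at most $(s_n+s_m)/2$. The symmetric matrix $|(\sigma_1)_{nm}|^2$ has unit row sums. Summing over $n$ and $m$ gives $F_P(\beta/2)\le T^2(C+S)$, which proves Eq. (14).

This proof did not require $\Delta\ge0$. If $|\gamma_{\bf k}|\le\kappa|\Delta_{\bf k}|$ and $\Delta_{\bf k}\ge-\delta$, then Eq. (13) holds with $b=2\kappa\delta$. An excess over the first term of Eq. (14) therefore gives a lower bound on the depth $\delta$ of the negative lobes.

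### C. Low-frequency power laws

We now take $T=0$ and $\Delta\ge0$, keep Eq. (13), and bound the weight $W(\Omega)=\pi^{-1}\int_0^\Omega\chi_\rho''\,d\omega$.

In the eigenbasis of $\sigma_2$, ${\cal H}$ is off-diagonal with blocks $Q=h+i\Delta$ and $Q^\dagger$. The quasiparticle energies are thus the singular values of $Q$. A zero mode $Qv=0$ requires $\Delta v=hv=0$. This happens for at most finitely many $\mu$, which we disregard.

Let $\Theta$ project on the $m(\Omega)$ eigenstates with $0<E_n\le\Omega$. Both quasiparticles of a pair counted in $W$ lie in this range, so $W\le{\rm Tr}[\gamma\sigma_1\Theta\gamma\sigma_1\Theta]$. The anticommutator in Eq. (15) gives $\|\Theta\Delta\Theta\|\le\Omega$. Equation (7) with $G=\Theta$ then yields

$$
W(\Omega)\le(\kappa\Omega+b)^2\,m(\Omega). \tag{16}
$$

An arbitrary potential can accumulate normal-state levels at a single energy. To bound $m$ we therefore average over $\mu$ at fixed $\Delta$, a variant of spectral averaging [15].

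Let $R=(2\Omega-\Delta)_+$ be the positive part of $2\Omega-\Delta$. Put $\Delta'=\Delta+R\ge2\Omega$ and ${\cal G}=(h+i\Delta')^{-1}$, so that $\|{\cal G}\|\le1/(2\Omega)$. A normalized singular vector with $\|Qv\|\le\Omega$ obeys $v={\cal G}Qv+i{\cal G}Rv$, and hence $\|{\cal G}Rv\|\ge1/2$. Summing over these orthonormal vectors, with ${\rm tr}$ the trace over sites,

$$
\frac m4\le{\rm tr}[R\,{\cal G}^\dagger{\cal G}R]\le\frac{{\rm tr}[R\,{\cal G}^\dagger\Delta'{\cal G}R]}{2\Omega}.
$$

Now ${\cal G}^\dagger\Delta'{\cal G}=\frac i2({\cal G}-{\cal G}^\dagger)$. As a function of $\mu$, ${\cal G}$ has all its poles in the upper half-plane and behaves as $-1/\mu$ at infinity. Therefore $\int d\mu\,{\cal G}^\dagger\Delta'{\cal G}=\pi$, and

$$
\int d\mu\;W(\Omega)\le\frac{2\pi}{\Omega}(\kappa\Omega+b)^2\,{\rm tr}\,(2\Omega-\Delta)_+^2 . \tag{17}
$$

The right side does not contain the disorder.

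Consider a cylindrical band of constant density of states, with $\gamma$ and $\Delta$ depending only on $\varphi$. The average of $W$ over the positions of $\mu$ in the band obeys

$$
\overline W(\Omega)\le4\pi N_F\,\Omega\,(\kappa\Omega+b)^2\,\Phi(2\Omega), \tag{18}
$$

where $\Phi(E)$ is the fraction of the Fermi surface on which $\Delta<E$. The average has no effect when the normal-state properties are independent of energy, as is assumed in Refs. [4–9].

For $\Delta=\Delta_0|\cos2\varphi|^r$ with $r\ge1$, the vertex $|\gamma|=\sqrt2(\Delta/\Delta_0)^{1/r}$ is a concave function of $\Delta$. We take $\kappa\Delta+b$ to be its tangent at $\Delta=\Omega$. Since $\Phi(E)\le(E/\Delta_0)^{1/r}$,

$$
\overline W(\Omega)\le16\pi N_F\,\Omega\,(\Omega/\Delta_0)^{3/r}. \tag{19}
$$

The clean spectrum rises as $\omega^{3/r}$, so the exponent is optimal, although the prefactor is not. For $r=1$, no nonmagnetic disorder can replace the cubic law by a lower power. A linear term is also excluded for the gap $\Delta_0(1+\cos4\varphi)/2$ discussed in Ref. [4], which has $r=2$.

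For any other nonnegative gap we may take $\kappa=0$ and $b=\sqrt2$, which gives $\overline W\le8\pi N_F\Omega\,\Phi(2\Omega)$. The low-frequency weight due to narrow dips is thus limited by their share of the Fermi surface, whatever the disorder.

### D. Interactions

Inelastic scattering can hide the $s$-wave threshold [7]. Scattering by phonons does not spoil Eq. (10), however. Let $h\to h+\sum_ax_av_a$, where the $v_a$ are real symmetric matrices and the $x_a$ are quantum lattice coordinates in any stable potential. We take $\Delta>0$; the case $\Delta\ge0$ follows by continuity.

For a given path $x(\tau)$ the electrons contribute the determinant of ${\cal D}=\partial_\tau+{\cal H}(\tau)$. It is real, and it is positive for $x=0$. It never vanishes, because a real antiperiodic zero mode $\phi$ would give

$$
0=\int d\tau\,\phi^T\sigma_1{\cal D}\phi=\int d\tau\,\phi^T\Delta\phi>0 .
$$

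The weight of every path is therefore positive.

The propagator $G={\cal D}^{-1}$ is real, and ${\cal D}^T=-\sigma_2{\cal D}\sigma_2$ gives $G(0,\tau)=-\sigma_2G(\tau,0)^T\sigma_2$. Equation (7) thus applies path by path and gives $M^{(1)}_\rho\le\kappa^2M_P^{(1)}$. The superscript denotes all diagrams with both external vertices on the same electron loop. For $\rho$ this is the electronic continuum, dressed by phonons to all orders. In the remaining diagrams the light couples through the lattice.

Let $n(\tau)$ be the real expectation value of $N$ on a path. By the first relation in Eq. (9), that of $P$ is $\frac i2\dot n$. The remaining diagrams therefore add to $M_P$ the path average of $|\int_0^\beta e^{i\nu\tau}n\,d\tau|^2/4\beta$, which is nonnegative. Equation (9) still holds for the interacting system, and so

$$
M^{(1)}_\rho(\nu)\le\kappa^2M_P(\nu)\le\kappa^2K/4 . \tag{20}
$$

Here $K$ is the compressibility of the interacting system, and $\kappa$ refers to the pair potential before renormalization by the phonons.

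An $s$-wave state may also have a subdominant $d$-wave attraction, which produces a Bardasis–Schrieffer mode [16]. We include it in the usual random phase approximation, neglecting particle-hole asymmetry. Write the phase parts of the two interactions as $-\frac12V_sP^2-\frac12V_dB^2$, where $B=\psi^\dagger\Delta_d\sigma_2\psi$. The form factor is normalized by $-\Delta\le\Delta_d\le\Delta$, and we assume $V_d<V_s$.

Phase invariance turns the gap equation into $V_s\chi_P(0)=1$. Equation (7), with $\gamma\sigma_1$ replaced by $\Delta_d$, gives $F_B\le F_P$. Hence $\chi_B(i\nu)\le\chi_B(0)\le1/V_s$.

The mixed response $\chi_{\rho B}$ is odd in $\nu$, and the mode adds $V_d|\chi_{\rho B}|^2/(1-V_d\chi_B)$ to $\nu^2M_\rho$. A transition of energy $\omega$ enters $\nu^2M_\rho$, $\chi_B$ and $\chi_{\rho B}$ with the factors $\nu^2$, $\omega^2$ and $\nu\omega$, each multiplied by the matrix elements and a common positive weight. The Schwarz inequality then gives $|\chi_{\rho B}|^2\le\nu^2M_\rho\chi_B$, and

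$$
M_\rho^{\rm RPA}(\nu)\le\frac{M_\rho(\nu)}{1-V_d\chi_B(i\nu)}\le\frac{\kappa^2K}{4(1-V_d/V_s)} . \tag{21}
$$

## IV. PHONON LINESHAPE

The bound can be applied without subtracting the phonon. Let $\gamma_L$, $g_{pp}$ and $g$ be the electron-photon, photon-phonon and electron-phonon couplings, and write $\chi=\chi_\rho(i\nu)$. The Fano diagrams of Ref. [4] sum to

$$
\chi_{\rm full}=\gamma_L^2\chi+\frac{(g_{pp}+\gamma_Lg\chi)^2d}{1-g^2d\chi}
=g_{pp}^2d+\frac{(\gamma_L+gg_{pp}d)^2\chi}{1-g^2d\chi}. \tag{22}
$$

The bare phonon response is $d=2\omega_0/(\omega_0^2+y)$, with $y=\nu^2+2\Gamma^i\nu$. This is a causal form of the intrinsic width $\Gamma^i$, and it agrees with that of Ref. [4] at the resonance.

With $\chi_0=\chi_\rho(0)$, the antiresonance and the statically renormalized frequency are given by

$$
\omega_a^2=\omega_0^2+2\omega_0gg_{pp}/\gamma_L,\qquad \hat\omega^2=\omega_0^2-2\omega_0g^2\chi_0 .
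$$

Stability of the lattice requires $\hat\omega^2>0$.

We pass from $\chi_{\rm full}(0)$ to $\chi_{\rm full}(i\nu)$ in two steps. First we change $d$ at fixed $\chi=\chi_0$. By the first form of Eq. (22), the response drops by

$$
(g_{pp}+\gamma_Lg\chi_0)^2\frac{2\omega_0\,y}{\hat\omega^2(\hat\omega^2+y)} .
$$

Next we change $\chi_0$ to $\chi\le\chi_0$. By the second form, it drops by

$$
\frac{(\gamma_L+gg_{pp}d)^2(\chi_0-\chi)}{(1-g^2d\chi_0)(1-g^2d\chi)}\le\gamma_L^2\left(\frac{\omega_a^2+y}{\hat\omega^2+y}\right)^2\nu^2M_\rho .
$$

Adding the two and using Eq. (10), the moment (5) of the complete spectrum obeys

$$
\frac{M_{\rm full}(\nu)}{\gamma_L^2}\le\frac{\kappa^2K}{4}\left(\frac{\omega_a^2+y}{\hat\omega^2+y}\right)^2
+\frac{y}{\nu^2}\,\frac{\chi_0\,(\omega_a^2-\hat\omega^2)^2}{(\omega_0^2-\hat\omega^2)\,\hat\omega^2\,(\hat\omega^2+y)} . \tag{23}
$$

The right side requires no model for the frequency dependence of the continuum.

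As an illustration we insert the parameters of Ref. [4]: $\omega_0=358$, $\omega_a=360$, $\Gamma^i=2.5$ and $\Delta_0=240$, all in cm$^{-1}$, with $g^2N_F/\omega_0=0.0624$. We set $K=\chi_0=N_F$, $T=20$ K and $\nu=2\pi T$. For every gap $\Delta_{\bf k}\ge\Delta_0|\cos2\varphi|$, Eq. (23) then gives

$$
M_{\rm full}/\chi_{\rm full}(0)\le0.64/\Delta_0^2 .
$$

The Fano interference thus relaxes Eq. (12) by less than 30 percent.

## V. $d$-WAVE STATE

We now take $\gamma=\kappa\Delta$ with a gap that changes sign. The moduli satisfy $|\gamma|=\kappa|\Delta|$ as before.

### A. Exact results

Equation (8) fails for every such gap and a suitable $h$. Let $\Delta$ have eigenvalues $\Delta_+>0$ and $-\Delta_-<0$. Let the only matrix element of $h$ be $\sqrt{\Delta_+\Delta_-}$, between the two eigenvectors. Then $Q$ annihilates $v=(\sqrt{\Delta_-},-i\sqrt{\Delta_+})$, so $v\otimes(1,i)$ and its complex conjugate are zero modes of ${\cal H}$.

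The normalized matrix element of $\gamma\sigma_3$ between them is $2\kappa\Delta_+\Delta_-/(\Delta_++\Delta_-)$. By Eq. (15), $\Delta$ has no matrix elements between zero modes. As $T\to0$, $F_\rho(\beta/2)$ therefore stays positive while $F_P(\beta/2)$ vanishes.

For the $d_{x^2-y^2}$ gap an arbitrarily weak potential suffices. Take the infinite half-filled square lattice with

$$
\xi_{\bf k}=-2t(\cos k_x+\cos k_y),\qquad\Delta_{\bf k}=\tfrac12\Delta_0(\cos k_x-\cos k_y),
$$

and add the potential $V(-1)^{x+y}$ with $0<V<\Delta_0$. Let the Pauli matrices $\eta_j$ act on the pair ${\bf k}$, ${\bf k}+(\pi,\pi)$. The matrices $Z=\eta_3\sigma_3$ and $X=\eta_1\sigma_3$ anticommute, and both commute with $\zeta=\eta_2\sigma_2$. Since $\eta_3\sigma_1=\zeta X$,

$$
{\cal H}=\xi_{\bf k}Z+(V+\zeta\Delta_{\bf k})X,\qquad\gamma\sigma_3=\gamma_{\bf k}Z . \tag{24}
$$

The Raman response is exactly that of a clean superconductor with the gap $V+\Delta_{\bf k}$. The nodes survive, as expected for a weak charge modulation [17], but they move to $\Delta_{\bf k}=-V$. There $\gamma^2=\kappa^2V^2$ is nonzero. Their contribution to the sum in Eq. (11), at $\nu=2\pi T$, is proportional to

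$$
V^2\int_0^\infty dE\,\frac{\tanh(E/2T)}{4E^2+\nu^2}\propto\frac{V^2}{T}.
$$

The compressibility stays finite. The vertex $\sigma_3$ reverses $\zeta$, so one of the two states it connects has $|E|\ge V$. The Fermi function obeys

$$
\frac{f(E')-f(E)}{E-E'}\le\frac1{\max(|E|,|E'|)},
$$

and hence $K\le2/V$.

Equation (10) is therefore violated by a factor diverging as $1/T$. The gap $|\Delta_{\bf k}|$ has the same spectrum at $V=0$ and obeys Eq. (10) for all $V$.

### B. Impurities

For random impurities we need the slope $\Lambda$ in $\chi_\rho''\simeq\Lambda\omega$. With a level broadening $\epsilon$, to be removed at the end,

$$
\Lambda=\pi\,{\rm Tr}[\gamma\sigma_3\,\delta_\epsilon\,\gamma\sigma_3\,\delta_\epsilon],\qquad
\delta_\epsilon=\frac{G_--G_+}{2\pi i},\qquad G_\pm=(\pm i\epsilon-{\cal H})^{-1}.
$$

Because $G_-=-\sigma_2G_+\sigma_2$, the mixed term is ${\rm Tr}[\gamma\sigma_3G_+\gamma\sigma_3G_-]=-{\rm Tr}[(\gamma\sigma_1G_+)^2]$. This gives the exact formula

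$$
\Lambda=\frac{1}{2\pi}(\partial_u^2+\partial_v^2)L\Big|_{u=v=0},\qquad
L=\ln|\det(i\epsilon-{\cal H}-u\gamma\sigma_3-v\gamma\sigma_1)| . \tag{25}
$$

We evaluate it in the wide-band $T$-matrix approximation for point scatterers [6,7]. Differentiating the self-consistent solution generates the ladder vertex corrections. The field $u$ only shifts $\xi_{\bf k}$ and drops out. The field $v$ multiplies the gap by $\lambda=1+\kappa v$.

Let $\Gamma$ be the scattering parameter, $c$ the cotangent of the phase shift, and $\tilde E^2=\tilde\omega^2+\lambda^2\Delta^2$. For $\epsilon\to0$,

$$
\tilde\omega=\frac{\Gamma n_0}{c^2+n_0^2},\qquad n_0=\Big\langle\frac{\tilde\omega}{\tilde E}\Big\rangle,\qquad
\partial_vL=\pi N_F\kappa\Big\langle\frac{\lambda\Delta^2}{\tilde E}\Big\rangle . \tag{26}
$$

A solution $\tilde\omega>0$ exists for every $\Gamma>0$, since $\langle1/\tilde E\rangle$ diverges as $\tilde\omega\to0$.

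At $\lambda=1$ define

$$
p=\frac{\langle\Delta^2/\tilde E^3\rangle}{\langle1/\tilde E\rangle},\qquad q=\frac{c^2-n_0^2}{c^2+n_0^2},
$$

so that $0<p<1$ and $|q|\le1$. The first two relations in Eq. (26) give $d\ln\tilde\omega=pq\,(d\ln\tilde\omega-d\ln\lambda)$. The third gives $\partial_v^2L=\pi N_F\kappa^2n_0\tilde\omega\,p\,(1-d\ln\tilde\omega/d\ln\lambda)$. Hence

$$
\Lambda=\frac{\kappa^2N_F\,n_0\tilde\omega}{2}\,\frac{p}{1-pq}>0 . \tag{27}
$$

Without the factor $(1-pq)^{-1}$ this is the known slope [7,9]. The factor is the zero-frequency value of the $B_{1g}$ vertex correction, whose presence was noted in Ref. [7].

As $T\to0$ we have $M_\rho(2\pi T)\simeq\Lambda/2\pi T$, which violates Eq. (10) at any nonzero impurity concentration and for any phase shift. Equation (14) with $b=0$ fails as well. The square of its left side is $\pi\Lambda T^2$, while that of its right side is of order $T^3$.

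For resonant scatterers $q=-1$ and $n_0\tilde\omega=\Gamma$. The linear term alone then exceeds the bound (10) when

$$
2\pi T\lesssim\frac{2p}{1+p}\,\Gamma , \tag{28}
$$

where $p\to1$ in the dilute limit. The parameters fitted to Bi$_2$Sr$_2$CaCu$_2$O$_8$ in Ref. [6], $\Gamma=0.125\Delta_0$ and $\Delta_0=287$ cm$^{-1}$, put this scale at several kelvin.

## VI. CONCLUSIONS

The analysis of Ref. [4] left the sign of the gap undetermined, and later work distinguished particular gaps within an approximate theory of disorder. We have replaced that comparison by inequalities, with the following results.

(i) *Continuum.* Under Eq. (3), the bounds (10) and (14) hold for every nonmagnetic potential. They include all interference, localization and rare-region effects. The moment bound also holds for the continuum dressed by phonons to all orders.

(ii) *Phonon lineshape.* Within the Fano theory of Ref. [4], Eq. (23) applies the test to the measured spectrum. The phonon need not be subtracted and the continuum need not be modeled.

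(iii) *Gap anisotropy.* On average over the chemical potential, disorder cannot lower the clean exponents of the gaps $\Delta_0|\cos2\varphi|^r$. Narrow features of any nonnegative gap are limited by Eq. (18). A $d_{x^2-y^2}$ gap violates the moment bound by a factor diverging as $1/T$, which no choice of $\kappa$ can absorb.

The test has limits. It needs some scattering, since the two clean spectra coincide, and a spectrum that obeys the bounds does not prove $s$-wave pairing. Magnetic scattering, spin fluctuations and broken time-reversal symmetry lie outside the model. If orthorhombicity or the defects themselves make the vertex nonzero at the nodes, the constant $b$ of Eq. (13) must be kept. The violation was shown exactly for a periodic potential, and within the $T$-matrix approximation for random impurities. No data have been analyzed here.

Within these limits, a $B_{1g}$ spectrum that violates Eq. (23) excludes every gap of fixed sign with $\Delta_{\bf k}\ge|\gamma_{\bf k}|/\kappa$, whatever its anisotropy and whatever the defects in the sample.
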